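\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\rank}{rank}

\title{Gap Labelling for Self-Similar Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the spectral gaps of operators on the Schreier graphs of a self-similar group action, and asks whether their labels are given by the $K$-group of the associated inverse monoid. In Section 2 a gap-labelling theorem is proved for every contracting action. It is exact in finite volume: from some level onwards, the number of eigenvalues below a gap is a linear combination of the numbers of fixed points of torsion elements of the nucleus. It follows that all labels are rational, that the $K$-group of the inverse monoid has finite index in the group of labels, and that the two coincide when the acting group is torsion-free. In Section 3 it is shown that this fails for general automaton groups. We construct one whose Schreier graphs are connected, whose Laplacian has a gap with a transcendental label, and whose group of labels has infinite rank. It is also shown to be undecidable whether a gap of an automaton group has a prescribed label.
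\end{abstract}

\section{Introduction}

\subsection{Overview}

A gap in the spectrum of an operator on a large graph comes with a number, namely the proportion of eigenvalues lying below it. This number is called the \emph{label} of the gap. Bellissard \cite{Bel} saw that a label is the trace of a projection, so that the labels of all operators on a given structure lie in one countable group. A gap-labelling theorem is a description of this group. For tilings the expected answer is the group generated by the frequencies of patches; see \cite{BBG,BO,KP,Matui}.

In \cite{Wallis}, Wallis attached an abelian group $K(S)$ to each orthogonally complete inverse semigroup $S$. His closing chapter asks how far $K(S)$ agrees with the $K_0$-group of an associated $C^*$-algebra, and suggests that gap labelling might be carried out with inverse semigroups. The earlier chapters of the same thesis deal with self-similar group actions, each of which has a \emph{gauge} inverse semigroup. We take up the gap-labelling question for these semigroups.

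An action of a group $G$ on the words over an alphabet of $d$ letters gives a Schreier graph with $d^n$ vertices for every $n$. For \emph{contracting} actions these graphs approximate fractals such as the Sierpinski gasket and Julia sets \cite{Nek05}. Their spectra have been computed in a number of cases, for instance by Bartholdi and Grigorchuk \cite{BG} and by Grigorchuk and \v{S}uni\'c \cite{GS}. Such computations rest on a renormalisation which is special to one family of operators. On the side of $K$-theory, Nekrashevych \cite{Nek09} introduced the relevant $C^*$-algebras and treated hyperbolic rational functions, and Miller and Steinberg \cite{MS} have computed many further examples. A duality theorem is proved in \cite{BBGHSW} for contracting actions which are \emph{regular}, a condition that excludes both the Grigorchuk group and the group of the Sierpinski gasket. We know of no earlier gap-labelling theorem covering all contracting actions.

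Our first main result, Theorem \ref{main1}, is such a theorem. Let $H$ be any self-adjoint matrix over $\C[G]$, let $E$ lie in a gap, and let $N_n$ be the number of eigenvalues of $H$ below $E$ on the $n$th level. Then there are a level $n_0$ and rational numbers $c_h$ such that
\[
N_{n_0+j}=\sum_{h}c_h\,\bigl|\{x\in X^j : h\cdot x=x\}\bigr|\qquad\text{for all } j\ge 0,
\]
where $h$ runs over torsion elements of the nucleus. There is no error term, and $n_0$ is logarithmic in the reciprocal of the length of the gap. Consequently the group $\Lambda$ of labels satisfies
\[
K(S)\cong\Z[1/d]\ \subseteq\ \Lambda\ \subseteq\ \tfrac1q\,\Z[1/d]
\]
for an integer $q$ which is read off from the nucleus. If $G$ is torsion-free then $q=1$, and Wallis's proposal is correct as it stands. For the Sierpinski gasket the index is $2$, and for the Grigorchuk group it is $7$.

Our second main result, Theorem \ref{main2}, shows that contraction cannot be weakened to generation by a finite automaton. There is an automaton group for which $K(S)\cong\Z[1/2]$ and every element fixes a set of rational measure, while $\Lambda$ has infinite rank and a Laplacian has a transcendental label. Theorem \ref{main3} shows that labels, which can be computed exactly in the contracting case, cannot be computed exactly in general.

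Several of the ideas have antecedents. Comparing traces of polynomials on finite quotients is the method of L\"uck's approximation theorem \cite{Luck94}. The point here is that contraction makes the comparison exact up to so high a degree that integrality finishes the proof. For amenable $G$, a trace formula supported on torsion elements is what one would expect from the Baum--Connes isomorphism \cite{HK} and from \cite{Luck02}. That route concerns projections over the full group $C^*$-algebra, whereas a gap of the Schreier graphs gives a projection only in a quotient, and it does not provide the level $n_0$. In Section 3 we use Kazhdan projections in the manner of Higson, Lafforgue and Skandalis \cite{HLS}, and affine automata in the manner of Brunner and Sidki \cite{BS}. Irrational traces were obtained from combinatorial data by Austin \cite{Austin}, and from Turing machines by Grabowski \cite{Grab}. Those traces are dimensions of kernels, with no requirement of a spectral gap.

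\subsection{Self-similar actions}

Let $X$ be a set with $d\ge2$ elements and let $X^*$ be the free monoid on $X$. A \emph{self-similar action} of a group $G$ is a length-preserving action on $X^*$, together with \emph{restrictions} $g|_x\in G$, such that the restriction of $g$ by the empty word is $g$ and
\[
g\cdot(xy)=(g\cdot x)(g|_x\cdot y),\qquad g|_{xy}=(g|_x)|_y,\qquad (gh)|_x=g|_{h\cdot x}\,h|_x .
\]
Faithfulness is not assumed. The action is \emph{contracting} if there is a finite set $\Nuc\subseteq G$ such that, for each $g\in G$, we have $g|_x\in\Nuc$ for all sufficiently long $x$. The least such set is the \emph{nucleus}. It contains $1$ and is closed under restriction \cite[\S2.11]{Nek05}.

An automorphism of the rooted tree $X^*$ is \emph{finite-state} if it has finitely many restrictions. Finitely many finite-state automorphisms, together with their restrictions, generate an \emph{automaton group}.

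We write $\pi_n$ for the permutation representation of $G$ on $\ell^2(X^n)$, and $f_n(g)=\Tr\pi_n(g)$ for the number of words of length $n$ fixed by $g$. The axioms give
\begin{equation}\label{fix}
f_{n+i}(g)=\sum_{x\in X^n,\ g\cdot x=x}f_i(g|_x).
\end{equation}
In particular $f_n(g)/d^n$ is non-increasing. Its limit $\mu(g)$ is the measure of the fixed set of $g$ in $X^\omega$, with respect to the uniform Bernoulli measure $\mu$.

\subsection{Gaps, labels and $K$-groups}

A \emph{Hamiltonian} is a self-adjoint element $H$ of $M_k(\C[G])$, for some $k$. Its \emph{spectrum} $\sigma(H)$ is the closure of the union of the spectra of the matrices $\pi_n(H)$. A \emph{gap} is a connected component of $\mathbb R\setminus\sigma(H)$. For $E\notin\sigma(H)$ let $N_n(H,E)$ be the number of eigenvalues of $\pi_n(H)$ below $E$, counted with multiplicity. The \emph{label} of the gap containing $E$ is
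\[
N(H,E)=\lim_{n\to\infty}d^{-n}N_n(H,E).
\]
We will see below that this limit exists.

For $x,y\in X^m$ and $g\in G$, let $[xg,y]$ be the partial bijection $y\xi\mapsto x(g\cdot\xi)$ of $X^\omega$. These maps give the action of the gauge inverse semigroup of \cite[\S3.9]{Wallis}. Their finite orthogonal joins form an orthogonally complete inverse monoid $S$, whose idempotents are the clopen subsets of $X^\omega$. By \cite[\S4.5]{Wallis}, $K(S)$ is the abelian group generated by the idempotents, subject to additivity over orthogonal joins and to the identification of $s^{-1}s$ with $ss^{-1}$.

Each element of $S$ preserves $\mu$, and so is a partial isometry of $L^2(X^\omega,\mu)$. Let $\A$ be the $C^*$-algebra generated by $S$. It contains the locally constant potentials as well as the operators coming from $G$. Let $Q_n$ be the projection onto the functions of the first $n$ letters.

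\begin{lemma}\label{basic}
\begin{enumerate}
\item The measure $\mu$ induces an isomorphism $K(S)\to\Z[1/d]$.
\item The formula $\tau(a)=\lim_n d^{-n}\Tr(Q_naQ_n)$ defines a tracial state on $\A$ which extends $\mu$.
\item All labels exist, and the group $\Lambda=\tau_*(K_0(\A))$ is the $\Z[1/d]$-module which they generate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cylinders of the same length $m$ have the same class in $K(S)$, and each is the join of $d$ cylinders of length $m+1$. Sending $d^{-m}$ to this class therefore defines a homomorphism $\Z[1/d]\to K(S)$. It is surjective, and $\mu$ is a left inverse for it.

(2) The maps $[xg,y]$ with $|x|=|y|=m$ span a $*$-algebra $\A_m$ which is a homomorphic image of $M_{d^m}(\C[G])$. Since $[xg,y]=\sum_{z\in X}[x(g\cdot z)g|_z,yz]$, these algebras increase, and their union is dense in $\A$. The image of $a\in M_{d^m}(\C[G])$ commutes with $Q_{m+n}$ and acts on its range as $\pi_n(a)$. Thus the limit exists and is tracial on each $\A_m$. The functionals $d^{-n}\Tr(Q_n\,\cdot\,Q_n)$ are states, so the limit exists and is a tracial state on $\A$.

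(3) Let $H\in M_{jd^m}(\C[G])$ be a Hamiltonian. Its image in $M_j(\A_m)$ has spectrum $\sigma(H)$, because $Q_n\to1$ strongly. If $E\notin\sigma(H)$ then the spectral projection $P$ for $(-\infty,E)$ lies in $M_j(\A)$ and commutes with every $Q_{m+n}$. Hence $\tau(P)=d^{-m}N(H,E)$. Taking $m=0$ shows that labels exist. Adding a scalar block to $H$ which lies above $E$ does not change $N(H,E)$, so $d^{-m}N(H,E)\in\Lambda$ for every Hamiltonian and every $m$.

Conversely, let $P'\in M_j(\A)$ be a projection. Choose $H$ whose image is within $1/4$ of $1-P'$, and take $E=1/2$. Then $P$ is equivalent to $P'$, and so $\tau(P')=d^{-m}N(H,E)$.
\end{proof}

We call $\Lambda$ the \emph{group of labels}, and regard $K(S)$ as its subgroup $\Z[1/d]$.

\section{Contracting Actions}

\subsection{Outline of section}

Throughout this section the action is contracting, with nucleus $\Nuc$. In Section 2.2 we show that the short loops in the Schreier graphs are governed by a finite set of torsion elements. This gives a linear relation between traces of polynomials on consecutive levels. In Section 2.3 we pass from polynomials to spectral projections. Section 2.4 contains examples.

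\subsection{Short loops}

We call $\rho\in(0,1)$ a \emph{rate} if there is a constant $0<c_0\le1$ with the following property. For every $n$, if $g$ is a product of at most $c_0\rho^{-n}$ elements of $\Nuc$, then $g|_x\in\Nuc$ for all $x\in X^n$.

\begin{lemma}\label{rate}
A rate exists.
\end{lemma}

\begin{proof}
Choose $s\ge1$ such that $(gh)|_x\in\Nuc$ for all $g,h\in\Nuc$ and $x\in X^s$. Restricting a product of $2^j$ elements of $\Nuc$ by a word of length $s$ gives a product of $2^{j-1}$ elements of $\Nuc$. Its restrictions by words of length at least $js$ therefore lie in $\Nuc$. Since $1\in\Nuc$, we may take $\rho=2^{-1/s}$ and $c_0=1/2$.
\end{proof}

Fix a rate $\rho$ and put
\[
\T=\{h\in G:\langle h\rangle\subseteq\Nuc\}.
\]
This is a finite set of torsion elements and it contains $1$. If $g\cdot x=x$ then
\begin{equation}\label{power}
(g|_x)^i=g^i|_x\qquad\text{for all } i\in\Z .
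\end{equation}
It follows that $h|_x\in\T$ whenever $h\in\T$ fixes $x$.

\begin{lemma}\label{loops}
For each finite set $B\subseteq G$ there is $c_1>0$ with the following property. If $g$ is a product of at most $c_1\rho^{-n}$ elements of $B$ and $g$ fixes $x\in X^n$, then $g|_x\in\T$.
\end{lemma}

\begin{proof}
Choose $r$ such that the restrictions of elements of $B$ by words of length $r$ lie in $\Nuc$, and put $c_1=c_0\rho^r/|\Nuc|$. If $n<r$ then $c_1\rho^{-n}<1$, so $g=1$.

Suppose that $n\ge r$. For $0\le i\le|\Nuc|$ the element $g^i$ is a product of at most $c_0\rho^{-(n-r)}$ elements of $B$. Restricting first by $r$ letters and then by the remaining $n-r$, we find that $g^i|_x\in\Nuc$. By \eqref{power}, the element $h=g|_x$ has $1,h,\ldots,h^{|\Nuc|}\in\Nuc$. Two of these powers coincide, so they exhaust $\langle h\rangle$.
\end{proof}

Let $v_n=(f_n(h))_{h\in\T}$. By \eqref{fix} we have $v_{n+1}=Tv_n$, where $T$ is the integer matrix
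\[
T_{h,h'}=\bigl|\{x\in X: h\cdot x=x,\ h|_x=h'\}\bigr|.
\]
Let $\chi(t)=\sum_{i=0}^e a_it^i$ be the monic rational polynomial of least degree such that $\chi(T)v_0=0$. It depends only on the action.

\begin{lemma}\label{chi}
\begin{enumerate}
\item We have $\chi(t)=(t-d)\chi_1(t)$, where $\chi_1\in\Z[t]$ and $\chi_1(d)\ne0$.
\item Every rational sequence $(y_n)_{n\ge0}$ with $\sum_i a_iy_{n+i}=0$ for all $n$ is a rational linear combination of the sequences $(f_n(h))_{n\ge0}$, $h\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $\chi$ divides the characteristic polynomial of $T$, so it has integer coefficients by Gauss's lemma. The coordinate of $v_n$ at $1$ is $d^n$, and so $\chi(d)=0$. Put $w=\chi_1(T)v_0$, which is non-zero by minimality. Then $\chi_1(T)v_n=d^nw$. Dividing by $d^n$ and letting $n\to\infty$ gives $w=\chi_1(d)(\mu(h))_{h\in\T}$. Hence $\chi_1(d)\ne0$.

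(2) The solutions of the recurrence form a space of dimension $e$, which contains the sequences $(f_n(h))_n$. These span it, because $v_0,\ldots,v_{e-1}$ are linearly independent.
\end{proof}

We define $q=|\chi_1(d)|$.

\begin{remark}\label{fixrational}
The proof of (1) applies to any finite set which contains $1$ and is closed under restriction. It shows that $\mu(g)$ is rational for every finite-state automorphism $g$, whether or not the group is contracting.
\end{remark}

\begin{lemma}\label{exact}
For each Hamiltonian $H$ there is $c_1>0$ such that
\[
\sum_{i=0}^e a_i\Tr p(\pi_{n+i}(H))=0
\]
for every $n$ and every polynomial $p$ of degree at most $c_1\rho^{-n}$.
\end{lemma}

\begin{proof}
Let $B$ be the set of group elements occurring in the entries of $H$, and take $c_1$ from Lemma \ref{loops}. The entries of $p(H)$ are linear combinations of products $g$ of at most $c_1\rho^{-n}$ elements of $B$. For such a product, \eqref{fix} gives
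\[
\sum_i a_if_{n+i}(g)=\sum_{x\in X^n,\ g\cdot x=x}\ \sum_i a_if_i(g|_x).
\]
Each $g|_x$ here belongs to $\T$, so each inner sum vanishes.
\end{proof}

\subsection{Counting eigenvalues}

The next lemma is standard.

\begin{lemma}\label{approx}
There is an absolute constant $c_2$ with the following property. For $0<\delta\le1$ and each integer $M\ge1$ there is a real polynomial $p$, of degree at most $c_2M/\delta$, such that $|p-1|\le\exp(-M/8)$ on $[-1,-\delta]$ and $|p|\le\exp(-M/8)$ on $[\delta,1]$.
\end{lemma}

\begin{proof}
Consider the function which is $7/8$ on $[-1,-\delta]$, is $1/8$ on $[\delta,1]$ and is affine in between. Its Lipschitz constant is at most $1/\delta$. By Jackson's theorem \cite[Chapter 1]{Rivlin} it is within $1/8$ of a polynomial $p_0$ of degree at most $c_2/\delta$. Thus $p_0$ maps the two intervals into $[3/4,1]$ and $[0,1/4]$ respectively. Put
\[
p=\sum_{j>M/2}\binom Mj p_0^j(1-p_0)^{M-j}.
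\]
The estimates are Hoeffding's inequality for the binomial distribution.
\end{proof}

Lemma \ref{exact} allows a degree which is exponential in $n$, while a degree linear in $n$ is enough to determine the rank of a spectral projection. Combining the two we obtain the main result of this section.

\begin{theorem}\label{main1}
Let $G$ have a contracting self-similar action and let $H$ be a Hamiltonian. There is a constant $c=c(H)>0$ with the following property. Suppose that
\[
\operatorname{dist}(E,\sigma(H))\ge c\,(n_0+1)\rho^{n_0},
\]
and write $N_n=N_n(H,E)$. Then:
\begin{enumerate}
\item $\sum_{i=0}^e a_iN_{n+i}=0$ for all $n\ge n_0$.
\item There are $c_h\in\Q$ such that $N_{n_0+j}=\sum_{h\in\T}c_hf_j(h)$ for all $j\ge0$.
\item $q\,d^{n_0}N(H,E)$ is an integer.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $H$ have size $k$, let $b=\sup_n\|\pi_n(H)\|$ and let $\delta=\operatorname{dist}(E,\sigma(H))$. If $|E|>b$ then $N_n$ is always $0$ or always $kd^n$, and (1) holds because $\chi(d)=0$. Otherwise $b>0$ and the spectrum of $(H-E)/2b$ lies in $[-1,-\delta/2b]\cup[\delta/2b,1]$.

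For each $n$ choose an integer $M_n$ with
\[
8\log\Bigl(kd^{n+e}\sum_i|a_i|\Bigr)<M_n\le c_3(n+1),
\]
where $c_3$ does not depend on $n$ or $E$. Lemma \ref{approx} gives a polynomial $p_n$, of degree at most $2bc_2c_3(n+1)/\delta$, which on $\sigma(H)$ is within $\exp(-M_n/8)$ of the indicator function of $(-\infty,E)$. Hence
\begin{equation}\label{error}
\Bigl|\sum_i a_iN_{n+i}-\sum_i a_i\Tr p_n(\pi_{n+i}(H))\Bigr|\le kd^{n+e}\exp(-M_n/8)\sum_i|a_i|<1.
\end{equation}

Let $c_4=\max_{j\ge0}(j+1)\rho^j$ and put $c=2bc_2c_3c_4/c_1$, with $c_1$ as in Lemma \ref{exact}. For $n\ge n_0$ we have $(n+1)\rho^n\le c_4(n_0+1)\rho^{n_0}$, and so $\deg p_n\le c_1\rho^{-n}$. By Lemma \ref{exact} the second sum on the left of \eqref{error} is zero. The first sum is an integer, so it is zero as well.

(2) Apply Lemma \ref{chi} (2) to the sequence $(N_{n_0+j})_j$.

(3) Write $\chi_1(t)=\sum_i b_it^i$ and $u_n=\sum_i b_iN_{n+i}$. By (1) we have $u_{n+1}=du_n$ for $n\ge n_0$. On the other hand $u_n/d^n$ tends to $\chi_1(d)N(H,E)$. Therefore
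\begin{equation}\label{label}
N(H,E)=\frac{u_{n_0}}{\chi_1(d)\,d^{n_0}},
\end{equation}
and $u_{n_0}$ is an integer.
\end{proof}

Since $(n+1)\rho^n\to0$, the theorem applies to every gap. Together with Lemma \ref{basic} it gives the following.

\begin{corollary}\label{index}
For every contracting action we have $\Z[1/d]\subseteq\Lambda\subseteq\frac1q\Z[1/d]$. In particular $K(S)$ has finite index in $\Lambda$, and the index divides $q$. If the nucleus contains no non-trivial subgroup, for example if $G$ is torsion-free, then $\Lambda=K(S)$ and $N_{n+1}(H,E)=dN_n(H,E)$ for all large $n$.
\end{corollary}

\begin{proof}
Under the last hypothesis $\T=\{1\}$, so that $\chi(t)=t-d$ and $q=1$. The rest is immediate.
\end{proof}

Applying Theorem \ref{main1} (3) at the midpoint of a gap, we see that gaps with complicated labels are exponentially short.

\begin{corollary}
A gap of $H$ whose label does not belong to $(qd^n)^{-1}\Z$ has length less than $2c(H)(n+1)\rho^n$.
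\end{corollary}

\begin{remark}
The recurrence cannot be improved. If $h\in\T$ has order $o$ and $\zeta^o=1$, then $P_\zeta=\frac1o\sum_{i=0}^{o-1}\zeta^{-i}h^i$ is a projection in $\C[G]$, and $f_n(h)=\sum_\zeta\zeta\rank\pi_n(P_\zeta)$. Hence a polynomial which eventually annihilates every sequence $N_n(H,E)$ becomes a multiple of $\chi$ after multiplication by a power of $t$.
\end{remark}

\begin{remark}\label{algorithm}
The proof is effective. Suppose that we are given an automaton which generates a contracting group. We can search for a finite set which contains $1$, the states and their inverses, is closed under restriction, and admits an integer $s$ as in Lemma \ref{rate}. Such a set can be used in place of the nucleus throughout. Given also a Hamiltonian with rational coefficients, a rational $E$ and a positive lower bound for $\operatorname{dist}(E,\sigma(H))$, we can then find $n_0$. Formula \eqref{label} computes the label exactly from the signatures of finitely many rational matrices.
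\end{remark}

\subsection{Examples}

\subsubsection{Adding machines and the Basilica group}

The dyadic adding machine generates $\Z$. The Basilica group, whose Schreier graphs approximate the Julia set of $z^2-1$, is also contracting and torsion-free \cite{GZ,Nek05}. In both cases $\Lambda=\Z[1/2]$. For any Hamiltonian and any gap, the number of eigenvalues below the gap eventually doubles exactly from one level to the next.

\subsubsection{Sierpinski gasket}

The Hanoi towers group acts on $\{0,1,2\}^*$, and its Schreier graphs approximate the gasket \cite{GS}. Its nucleus consists of $1$ and three involutions $a_0,a_1,a_2$. The involution $a_i$ fixes the letter $i$ with restriction $a_i$, and swaps the other two letters with trivial restrictions. Thus $f_n(a_i)=1$, which gives $\chi(t)=(t-3)(t-1)$ and $q=2$. Every counting function eventually has the form $\alpha3^n+\beta$. The projection $(1+a_0)/2$ has trace $1/2$, and so
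\[
\Lambda=\tfrac12\Z[1/3].
\]

\subsubsection{Grigorchuk group}

The nucleus consists of $1$, the flip $a$, and three involutions with wreath recursion $b_0=(a,b_1)$, $b_1=(a,b_2)$, $b_2=(1,b_0)$. The matrix $T$ has characteristic polynomial $t(t-2)(t^3-1)$, so $q$ divides $14$. The equations
\[
\mu(b_0)=\tfrac12\mu(b_1),\qquad \mu(b_1)=\tfrac12\mu(b_2),\qquad \mu(b_2)=\tfrac12(1+\mu(b_0))
\]
give $\mu(b_0)=1/7$. The projection $(1+b_0)/2$ therefore has trace $4/7$, and so
\[
\Lambda=\tfrac17\Z[1/2].
\]

\section{Automaton Groups}

\subsection{Outline of section}

We now drop the assumption of contraction. If a subgroup of $G$ has Kazhdan's property (T), then the projection onto its invariant vectors belongs to $\A$, and the trace of this projection counts orbits. In Section 3.2 we describe a group with property (T) whose orbits measure how far two words agree. In Section 3.3 this group is realised by automata, and in Section 3.4 we read off the labels.

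\subsection{Comparing two words}

Let $\Sigma=\{0,1,2,3\}$ and let $R=\mathbb F_2\langle x_\sigma:\sigma\in\Sigma\rangle$ be the free associative algebra. Put
\[
\Gamma=R^3\rtimes\EL_3(R),
\]
where $\EL_n(R)$ is the group generated by the elementary matrices, acting on columns. We use two published theorems, both valid for every finitely generated unital ring $R$. The first, due to Ershov and Jaikin-Zapirain \cite{EJ}, is that $\EL_3(R)$ has property (T). The second, due to Kassabov \cite{Kas}, is that the pair $(R^2\rtimes\EL_2(R),R^2)$ has relative property (T).

\begin{lemma}\label{kazhdan}
There is a finitely supported symmetric probability measure $\mathsf m$ on $\Gamma$, with rational weights, such that in every unitary representation $\mathsf m$ is within $1/8$ of the projection onto the invariant vectors. The powers of $\mathsf m$ converge in norm to this projection.
\end{lemma}

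\begin{proof}
Consider a unitary representation of $\Gamma$ with almost invariant vectors. Apply Kassabov's theorem to the orthogonal complement of the vectors fixed by one of the three coordinate subgroups $R^2\le R^3$. It shows that almost invariant vectors are close to vectors fixed by that subgroup. The three projections involved commute, so almost invariant vectors are close to vectors fixed by $R^3$. These fixed vectors form a representation of $\EL_3(R)$ with almost invariant vectors, and it therefore has a non-zero invariant vector. Hence $\Gamma$ has property (T).

It follows that the lazy simple random walk on a finite symmetric generating set has spectrum in $[0,1-\varepsilon]\cup\{1\}$ in every unitary representation, for one $\varepsilon>0$; see \cite{BHV}. We take $\mathsf m$ to be a high convolution power of this walk.
\end{proof}

For a word $u=u_1\ldots u_n\in\Sigma^*$, let $M_u$ be the left $R$-module with $\mathbb F_2$-basis $e_0,\ldots,e_n$ in which
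\[
x_\sigma e_{i-1}=\begin{cases}e_i&\text{if } u_i=\sigma,\\ 0&\text{otherwise,}\end{cases}\qquad\qquad x_\sigma e_n=0.
\]
The group $\Gamma$ acts on $M_u^3$ by $(r,g)\cdot y=gy+re_0$. We write $\ell(u,v)$ for the length of the longest common prefix of $u$ and $v$.

\begin{lemma}\label{orbits}
The diagonal action of $\Gamma$ on $M_u^3\times M_v^3$ has exactly $\ell(u,v)+2$ orbits.
\end{lemma}

\begin{proof}
Write $\ell=\ell(u,v)$, let $z$ be the common prefix of this length, and let $e_i'$ denote the basis of $M_v$. The orbits of $\Gamma$ correspond to the orbits of $\EL_3(R)$ on $W^3$, where
\[
W=(M_u\oplus M_v)/R(e_0,e_0').
\]
Applying monomials to $(e_0,e_0')$, we see that $R(e_0,e_0')$ is spanned by the vectors $(e_i,e_i')$ with $i\le\ell$, together with the vectors $(e_i,0)$ and $(0,e_i')$ with $i>\ell$. Hence $W\cong M_z$.

A non-zero element of $M_z$ whose first non-zero coefficient is at $e_i$ generates the submodule $W_i$ spanned by $e_i,\ldots,e_\ell$. So the three entries of a non-zero $y\in M_z^3$ generate some $W_i$, one of the entries already generates it, and $i$ is constant on the orbit of $y$. Using this entry, an elementary operation makes another entry equal to $e_i$. Further operations then bring $y$ to $(e_i,0,0)$. There are thus $\ell+1$ non-zero orbits, together with the orbit of zero.
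\end{proof}

\subsection{The automata}

Let $V=\mathbb F_2^3$, and let $C=\{a_\sigma,b_\sigma:\sigma\in\Sigma\}$ be an alphabet of eight \emph{control} symbols. A word $w\in C^*$ is a shuffle of two words over $\Sigma$: the word $u(w)$ formed by the subscripts of its $a$'s, and the word $v(w)$ formed by the subscripts of its $b$'s. We put $\ell(w)=\ell(u(w),v(w))$. Our alphabet is
\[
X=(C\times V)\sqcup(V\times V),\qquad d=|X|=128.
\]
The letters in $V\times V$ are called \emph{stop letters}.

For $w\in C^m$, let $Y_w\subseteq X^{m+1}$ consist of the words made up of $m$ letters of $C\times V$ which spell $w$ in their first components, followed by a stop letter. Given a word in $Y_w$, read the $V$-components of the letters carrying an $a$, followed by the first component of the stop letter. This is a sequence $y_0,\ldots,y_{|u(w)|}$ in $V$, which we take as the coefficients of an element of $M_{u(w)}^3$. The letters carrying a $b$ and the second component of the stop letter give an element of $M_{v(w)}^3$ in the same way. In this manner we identify
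\[
Y_w=M_{u(w)}^3\times M_{v(w)}^3,
\]
so that $\Gamma$ acts on $Y_w$. We let $\Gamma$ fix every letter after the first stop letter.

\begin{lemma}
These rules extend to an action of $\Gamma$ on the tree $X^*$ by finite-state automorphisms.
\end{lemma}

\begin{proof}
Let the entries of $(r,g)\in\Gamma$ have degree at most $D$. The coefficient of $e_i$ in $gy+re_0$ depends only on $\min(i,D+1)$, on the coefficients $y_j$ with $i-D\le j\le i$, and on the symbols $u_j$ with $i-D<j\le i$. All of this information has been read by the time we reach the letter carrying $y_i$. So the action preserves prefixes, and it extends to words without a stop letter. It is performed by a machine which remembers whether a stop letter has occurred, the last $D+1$ letters carrying an $a$ and the last $D+1$ letters carrying a $b$.
\end{proof}

Fix a transposition of two letters of $X$. For a regular language $F\subseteq C^*$ define an automorphism $t_F$ of $X^*$ as follows. If a word begins with an element of $Y_w$ for some $w\in F$, then $t_F$ applies the transposition to the next letter. It changes nothing else. Since $F$ is regular, $t_F$ is finite-state. It satisfies $t_F^2=1$ and commutes with $\Gamma$.

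Let $G$ be any automaton group over $X$ which contains $t_F$ and the image of $\Gamma$. Such groups exist because $\Gamma$ is finitely generated. Let $P_F$ be the projection of $L^2(X^\omega,\mu)$ onto the vectors fixed by $\Gamma$ and $t_F$. By Lemma \ref{kazhdan} we have $P_F\in\A$ and
\begin{equation}\label{close}
\|\nu_F-P_F\|\le\tfrac18,\qquad\text{where }\nu_F=\tfrac12\mathsf m(1+t_F).
\end{equation}

For $p\in C^*$, let $\mathbf 1_p\in\A$ be the indicator function of the infinite words whose first $|p|$ letters lie in $C\times V$ and spell $p$. It commutes with $P_F$. When $p$ is empty it is the identity.

\begin{lemma}\label{trace}
Writing $\mathbf 1_F$ for the indicator function of $F$, we have
\[
\tau(\mathbf 1_pP_F)=\sum_{w\in pC^*}(\ell(w)+2)\,(d-\mathbf 1_F(w))\,d^{-|w|-2}.
\]
\end{lemma}

\begin{proof}
For $n\ge|p|$, the trace of $\mathbf 1_pP_F$ on the range of $Q_n$ is the number of orbits of $\Gamma\times\langle t_F\rangle$ on the words of length $n$ which begin by spelling $p$. Let $w\in pC^*$ with $|w|\le n-2$. On $Y_w\times X\times X^{n-|w|-2}$, the group $\Gamma$ acts on the first factor and $t_F$ acts on the second. By Lemma \ref{orbits} this set contains
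\[
(\ell(w)+2)\,(d-\mathbf 1_F(w))\,d^{\,n-|w|-2}
\]
orbits. The remaining words have no stop letter in their first $n-1$ positions, and there are at most $2^{1-n}d^n$ of them. Now divide by $d^n$ and let $n\to\infty$.
\end{proof}

\subsection{Transcendental and undecidable labels}

Let $C_0=\{a_0,a_1,b_0,b_1\}$. For a regular language $L\subseteq C_0^*$ define
\[
\xi(L)=\sum_{w\in L,\ u(w)=v(w)}d^{-|w|},\qquad L'=La_2b_2,\qquad L''=La_2b_3.
\]
The condition $u(w)=v(w)$ defines the twin-shuffle language, whose power to encode computations is known from the work of Engelfriet and Rozenberg \cite{ER}.

\begin{proposition}\label{difference}
For every $p\in C_0^*$ we have
\[
\tau(\mathbf 1_pP_{L''})-\tau(\mathbf 1_pP_{L'})=d^{-4}\,\xi(L\cap pC_0^*).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{trace} the left-hand side equals
\[
\sum_{w\in L\cap pC_0^*}\bigl(\ell(wa_2b_2)-\ell(wa_2b_3)\bigr)d^{-|w|-4}.
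\]
For $u,v\in\{0,1\}^*$, the difference $\ell(u2,v2)-\ell(u2,v3)$ is $1$ if $u=v$ and is $0$ otherwise.
\end{proof}

We will apply this to the regular language
\[
L_\infty=a_1a_0^*\,\bigl(b_1a_1(b_0a_0a_0)^*\bigr)^*\,b_1b_0^* .
\]
For $k\ge1$ let $p_k=a_1a_0^kb_1$ and $L_k=L_\infty\cap p_kC_0^*$.

\begin{lemma}\label{numbers}
The number $\xi(L_1)$ is transcendental, and the numbers $\xi(L_k)$ with $k$ odd are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
A word $w\in L_k$ is determined by the number $n$ of its middle blocks, the exponents $k_0,\ldots,k_{n-1}$ of $b_0a_0a_0$ in these blocks, and the final exponent $k_n$ of $b_0$. We have
\[
u(w)=10^k\,10^{2k_0}\cdots10^{2k_{n-1}},\qquad v(w)=10^{k_0}\,10^{k_1}\cdots10^{k_n}.
\]
These words are equal precisely when $k_i=2^ik$ for all $i$. Therefore
\[
\xi(L_k)=\sum_{n\ge0}d^{-\lambda_k(n)},\qquad \lambda_k(n)=2\bigl(n+1+k(2^{n+1}-1)\bigr).
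\]

Ridout's theorem \cite{Ridout} implies that if $\xi$ is an irrational real algebraic number and $\varepsilon>0$, then $|\xi-r/2^j|<2^{-(1+\varepsilon)j}$ has only finitely many solutions in integers $r$ and $j\ge0$. The binary expansion of $\xi(L_1)$ is not eventually periodic, so $\xi(L_1)$ is irrational. Since $\lambda_1(n+1)/\lambda_1(n)\to2$, its partial sums give infinitely many solutions with $\varepsilon=1/2$. Hence it is transcendental.

Suppose that $\sum_k z_k\xi(L_k)=0$, where $k$ runs over a finite set of odd numbers and the $z_k$ are integers. Fix one index $j$ in this set. We have $\lambda_k(n)=k2^{n+2}+O(n)$, and the numbers $k2^n$ are distinct. It follows that the distance $g_n$ from $\lambda_j(n)$ to every other exponent in the relation tends to infinity with $n$. Multiply the relation by $d^{\lambda_j(n)}$. The result expresses $0$ as an integer congruent to $z_j$ modulo $d^{g_n}$, plus a term which is $O(d^{-g_n})$. For large $n$ the integer must vanish, so $d^{g_n}$ divides $z_j$. Thus $z_j=0$.
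\end{proof}

By a \emph{Laplacian} of $G$ we mean $1-\nu$, where $\nu$ is a symmetric probability measure on $G$ with rational weights whose support is a finite generating set. We can now prove the main result of this section.

\begin{theorem}\label{main2}
There is an automaton group $G$ over an alphabet of $128$ letters, acting transitively on every level, with the following properties.
\begin{enumerate}
\item $K(S)\cong\Z[1/2]$, and $\mu(g)$ is rational for every $g\in G$.
\item There is a Laplacian $\Delta$ of $G$ which has no eigenvalue in $(1/4,3/4)$ on any level, and whose label $N(\Delta,1/2)$ is transcendental.
\item The group of labels $\Lambda$ has infinite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a finite generating set of $\Gamma$, the involutions $t_F$ for $F\in\{L_1',L_1'',L_\infty',L_\infty''\}$, and the $128$-adic adding machine. Let $G$ be generated by these automorphisms and their restrictions. The adding machine is transitive on every level.

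(1) This follows from Lemma \ref{basic} and Remark \ref{fixrational}.

(2) By Proposition \ref{difference} and Lemma \ref{numbers}, the number $\tau(P_{L_1''})-\tau(P_{L_1'})$ is transcendental. So $\tau(P_F)$ is transcendental for at least one $F\in\{L_1',L_1''\}$. Let $\nu_1$ be the uniform measure on a finite symmetric generating set of $G$, and put
\[
\Delta=1-\tfrac{15}{16}\nu_F-\tfrac1{16}\nu_1 .
\]
This is a Laplacian, and \eqref{close} gives
\[
\|\Delta-(1-P_F)\|\le\tfrac{15}{16}\cdot\tfrac18+\tfrac1{16}\cdot2<\tfrac14 .
\]
Both $\Delta$ and $P_F$ commute with $Q_n$. By Weyl's inequalities, $\pi_n(\Delta)$ has no eigenvalue in $(1/4,3/4)$, and its number of eigenvalues below $1/2$ is the rank of $Q_nP_F$. Hence $N(\Delta,1/2)=\tau(P_F)$.

(3) By Proposition \ref{difference}, applied to $L_\infty$ and $p_k$, the group $\Lambda$ contains $d^{-4}\xi(L_k)$ for every $k$. Now use Lemma \ref{numbers}.
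\end{proof}

The same construction gives a counterpart to Remark \ref{algorithm}.

\begin{theorem}\label{main3}
There is no algorithm for the following problem. The input is an automaton over $128$ letters, generating a group $G$, and a Hamiltonian $H\in M_2(\Q[G])$ which is promised to have no spectrum in $(1/4,3/4)$. The question is whether $N(H,1/2)=1$.
\end{theorem}

\begin{proof}
Post \cite{Post} proved that it is undecidable whether a finite list of pairs $(\alpha_i,\beta_i)$ of non-empty words over $\{0,1\}$ admits a non-empty sequence of indices with $\alpha_{i_1}\cdots\alpha_{i_n}=\beta_{i_1}\cdots\beta_{i_n}$. Given such a list, let $w_i\in C_0^*$ spell $\alpha_i$ in the $a$'s and then $\beta_i$ in the $b$'s. Let $L$ be the set of non-empty products of the $w_i$. Then $\xi(L)>0$ if and only if the list has a solution.

The automata for $\Gamma$ and the measure $\mathsf m$ are fixed once and for all. Automata for $t_{L'}$ and $t_{L''}$ can be computed from the list. Put
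\[
H=\begin{pmatrix}1-\nu_{L''}&0\\0&\nu_{L'}\end{pmatrix}.
\]
By \eqref{close}, $H$ has no spectrum in $(1/4,3/4)$. Arguing as in Theorem \ref{main2} (2) and using Proposition \ref{difference}, we find that
\[
N(H,1/2)=\tau(P_{L''})+1-\tau(P_{L'})=1+d^{-4}\xi(L).
\]
This equals $1$ if and only if the list has no solution.
\end{proof}

\section{Discussion and Further Directions}

For contracting actions, the idempotents of the inverse monoid account for all gap labels up to finite index. The discrepancy is controlled by the torsion in the nucleus, and it disappears when there is none. For general automaton groups neither the idempotents nor the fixed sets of group elements account for the labels, even after tensoring with $\Q$.

We have not determined the index $[\Lambda:K(S)]$ for every contracting action. Corollary \ref{index} gives an upper bound, and projections in the group algebras of finite subgroups give a lower bound. The two agree in the examples of Section 2.4, and it would be interesting to find a formula valid in general.

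The examples of Section 3 depend on property (T). This suggests asking whether all labels are rational for automaton groups whose Schreier graphs have subexponential growth.

Finally, our results do not apply to the semigroups of aperiodic tilings. The proof of Theorem \ref{main1} uses finite graphs without boundary on which the gap persists, and a tiling need not provide such graphs.

\begin{thebibliography}{99}\small

\bibitem{Austin} T. Austin, Rational group ring elements with kernels having irrational dimension, \emph{Proc. London Math. Soc.} 107 (2013).

\bibitem{BG} L. Bartholdi and R. I. Grigorchuk, On the spectrum of Hecke type operators related to some fractal groups, \emph{Proc. Steklov Inst. Math.} 231 (2000).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{Bel} J. Bellissard, Gap labelling theorems for Schr\"odinger operators, in \emph{From Number Theory to Physics}, Springer, 1992.

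\bibitem{BBG} J. Bellissard, R. Benedetti and J.-M. Gambaudo, Spaces of tilings, finite telescopic approximations and gap-labeling, \emph{Comm. Math. Phys.} 261 (2006).

\bibitem{BO} M.-T. Benameur and H. Oyono-Oyono, Index theory for quasi-crystals I. Computation of the gap-label group, \emph{J. Funct. Anal.} 252 (2007).

\bibitem{BBGHSW} N. Brownlowe, A. Buss, D. Gon\c{c}alves, J. B. Hume, A. Sims and M. F. Whittaker, $KK$-duality for self-similar groupoid actions on graphs, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{BS} A. M. Brunner and S. Sidki, The generation of $GL(n,\Z)$ by finite state automata, \emph{Internat. J. Algebra Comput.} 8 (1998).

\bibitem{ER} J. Engelfriet and G. Rozenberg, Fixed point languages, equality languages, and representation of recursively enumerable languages, \emph{J. ACM} 27 (1980).

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179 (2010).

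\bibitem{Grab} {\L}. Grabowski, On Turing dynamical systems and the Atiyah problem, \emph{Invent. Math.} 198 (2014).

\bibitem{GS} R. Grigorchuk and Z. \v{S}uni\'c, Schreier spectrum of the Hanoi Towers group on three pegs, in \emph{Analysis on Graphs and its Applications}, Proc. Sympos. Pure Math. 77, 2008.

\bibitem{GZ} R. I. Grigorchuk and A. \.{Z}uk, On a torsion-free weakly branch group defined by a three state automaton, \emph{Internat. J. Algebra Comput.} 12 (2002).

\bibitem{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001).

\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, Counterexamples to the Baum--Connes conjecture, \emph{Geom. Funct. Anal.} 12 (2002).

\bibitem{KP} J. Kaminker and I. Putnam, A proof of the gap labeling conjecture, \emph{Michigan Math. J.} 51 (2003).

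\bibitem{Kas} M. Kassabov, Universal lattices and unbounded rank expanders, \emph{Invent. Math.} 170 (2007).

\bibitem{Luck94} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem{Luck02} W. L\"uck, The relation between the Baum--Connes conjecture and the trace conjecture, \emph{Invent. Math.} 149 (2002).

\bibitem{Matui} H. Matui, HK and GL, arXiv:2607.00577.

\bibitem{MS} A. Miller and B. Steinberg, Homology and $K$-theory for self-similar actions of groups and groupoids, preprint, 2024.

\bibitem{Nek05} V. Nekrashevych, \emph{Self-Similar Groups}, American Mathematical Society, 2005.

\bibitem{Nek09} V. Nekrashevych, $C^*$-algebras and self-similar groups, \emph{J. Reine Angew. Math.} 630 (2009).

\bibitem{Post} E. L. Post, A variant of a recursively unsolvable problem, \emph{Bull. Amer. Math. Soc.} 52 (1946).

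\bibitem{Ridout} D. Ridout, Rational approximations to algebraic numbers, \emph{Mathematika} 4 (1957).

\bibitem{Rivlin} T. J. Rivlin, \emph{An Introduction to the Approximation of Functions}, Dover, 1981.

\bibitem{Wallis} A. R. Wallis, \emph{Semigroup and Category-Theoretic Approaches to Partial Symmetry}, PhD thesis, Heriot-Watt University, 2013; arXiv:1707.02066.

\end{thebibliography}
\end{document}
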